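# Maximal Fano scattering in two-dimensional optical waveguide arrays with bi-modal defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest power that a defect of given size can scatter in a square waveguide array. The optimum is obtained in closed form, with an exponentially small remainder at fixed propagation constant and a bounded remainder uniformly through the band center. One Fano mode attains it, and clusters of ordinary bi-modal waveguides reach it up to a size-independent constant. For a single bi-modal waveguide we derive the power scattered from a Gaussian wavepacket with a controlled error.

---

A mode coupled to the side of a one-dimensional (1D) waveguide array reflects light totally at its Fano resonance [1]. In two dimensions (2D) light can bypass the defect, and the question becomes how much power is scattered. Vicencio, Gorbach and Flach [2] observed the resonance numerically for one bi-modal waveguide and estimated this power from a 1D analogy. The exact response of such a point defect follows from the lattice Green's function [3,4]. More recently, Cheng, Wang and Liu [5] treated a mode coupled to many sites and optimized its couplings for prescribed output patterns. Limits on scattering have mostly been studied in continuous media, by counting channels [6], by global power balance [7,8], and by local power balance [9]. Power balance bounds the scattered power by an optimization problem that has to be solved for each geometry. We know of no closed-form solution of this problem for a 2D lattice, and of no proof that local defects can reach the bound.

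In this letter we supply both, for all defect sizes, propagation constants and directions of incidence. We also replace the estimate of Ref. [2] by a formula with a uniform error bound, and show that the 1D analogy fails by an unbounded factor for wide beams at the band center. All results are analytical.

The coupled-mode equations for the guide $\mathbf r=(n,m)$ are

$$
i\partial_z u_{\mathbf r}+V\Delta u_{\mathbf r}+\epsilon\psi_{\mathbf r}=0,\qquad
i\partial_z\psi_{\mathbf r}+E_{\mathbf r}\psi_{\mathbf r}+\epsilon u_{\mathbf r}=0 .\tag{1}
$$

Here $\Delta$ sums over the four neighbors, $V>0$, and $\epsilon\ne0$ is real. The second mode $\psi_{\mathbf r}$ is present only in the bi-modal guides. We use the diagonal coordinates $s=n+m$, $d=n-m$ and the regions

$$
\Omega_{a,b}=\{|s|\le a,\ |d|\le b\},\qquad a,b=1,2,\dots
$$

A *general defect* in $\Omega_{a,b}$ is any Hermitian perturbation acting on these guides and on finitely many additional modes. Clusters of the form (1) are a special case.

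With $p=(k_x+k_y)/2$ and $q=(k_x-k_y)/2$, plane waves $e^{i(ps+qd+\omega z)}$ obey $\omega=4V\cos p\cos q$. Let

$$
x=|\omega|/4V\in(0,1),\qquad \kappa=\sqrt{1-x^2},
$$

and let $K,K'\ge\pi/2$ be the complete elliptic integrals of moduli $\kappa$ and $x$. Jacobi functions have modulus $\kappa$, and their standard properties are taken from Ref. [10]. For $\omega>0$ the isofrequency curve is

$$
e^{ip}=\mathrm{dn}\,t+i\kappa\,\mathrm{sn}\,t,\qquad
e^{iq}=\mathrm{dn}(t+K)+i\kappa\,\mathrm{sn}(t+K),\qquad 0\le t<4K .\tag{2}
$$

For $\omega<0$ one adds $\pi$ to $p$, which only multiplies the waves by $(-1)^s$. On this curve the spectral measure is $\delta(\omega-\omega(\mathbf k))\,d^2k/4\pi^2=dt/8\pi^2V$. We write $\|f\|^2=\int_0^{4K}|f|^2dt$.

A stationary scattering solution has the form $A=A^{\rm in}+Rj$. Here $R=(\omega-i0-V\Delta)^{-1}$, and the source $j$ induced by the defect is supported in $\Omega_{a,b}$. Put $\hat j=\sum_{\mathbf r}j_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}$. Hermiticity makes $\langle j,A\rangle$ real, so the power scattered per unit propagation length is

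$$
W=2\,\mathrm{Im}\langle j,Rj\rangle=\frac{\|\hat j\|^2}{4\pi V}=-2\,\mathrm{Im}\langle j,A^{\rm in}\rangle .\tag{3}
$$

The same identity forces $\hat j=0$ on the curve for the homogeneous problem and its adjoint. By the Fredholm alternative a solution therefore exists, and $W$ is a well-defined quadratic form $W[A^{\rm in}]$. Unless stated otherwise, $A^{\rm in}$ is a plane wave of unit amplitude with parameter $t_0$. The cross section is then $W/|\vec v_g|$, where $\vec v_g$ is the group velocity.

Consider first one additional mode with detuning $E$ and couplings $\epsilon_{\mathbf r}$. Let $f=\hat\epsilon$ and $g=\langle\epsilon,R\epsilon\rangle$, so that $\mathrm{Im}\,g=\|f\|^2/8\pi V$. Eliminating the mode gives the known resonant form [3–5]

$$
j_{\mathbf r}=\frac{\epsilon_{\mathbf r}\overline{f(t_0)}}{\mathrm{Im}\,g}\,e^{i\delta}\sin\delta,\qquad
W=16\pi V\frac{|f(t_0)|^2}{\|f\|^2}\sin^2\delta,\qquad
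\cot\delta=\frac{\omega-E-\mathrm{Re}\,g}{\mathrm{Im}\,g}.\tag{4}
$$

For the single bi-modal guide of Ref. [2], $g=\epsilon^2(K'\,\mathrm{sgn}\,\omega+iK)/2\pi V$ [3,4]. Hence

$$
W=\frac{4\pi V}{K}\sin^2\delta,\qquad
K\cot\delta=\frac{2\pi V(\omega-E)}{\epsilon^2}-K'\,\mathrm{sgn}\,\omega .\tag{5}
$$

This never exceeds $8V$, and it vanishes at the band center, where $K$ diverges.

Our main result describes how far a larger defect can go. Let $W_{\max}(a,b)$ be the supremum of $W$ over general defects in $\Omega_{a,b}$, and define

$$
\Theta(t)=a\,\mathrm{am}\,t+b\,\mathrm{am}(t+K),\qquad N=\Theta'=a|\cos p|+b|\cos q| .
$$

The following statements hold for every $0<|\omega|<4V$ and every incident direction, with $N$ and $\Theta$ evaluated at $t_0$.

**(i)** *The supremum is attained by one additional mode, with couplings that are in general complex, and*

$$
\left|\frac{W_{\max}}{16V}-N-\frac x2\cos2\Theta\right|\le\frac1{e^{4\sqrt{abx}}-1}.\tag{6}
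$$

**(ii)** *Uniformly in all parameters, and in particular as $\omega\to0$,*

$$
16V(N-2)\le W_{\max}\le16V(N+1).\tag{7}
$$

**(iii)** *Let $a\ge5$, $b\ge4$, and fix any $\epsilon\neq0$. The supremum $W_{\rm bi}$ over clusters (1) of bi-modal guides in $\Omega_{a,b}$, with freely chosen real $E_{\mathbf r}$, satisfies*

$$
16V(N-6)\le W_{\max}(a-3,b-1)\le W_{\rm bi}\le16V(N+1).\tag{8}
$$

We begin the derivation with the power-balance argument of Refs. [7,8]. Let $\mathcal F$ be the space of all functions $\hat j(t)$ generated by sources in $\Omega_{a,b}$, and let

$$
\mathcal D(t_0)=\max_{f\in\mathcal F\setminus\{0\}}|f(t_0)|^2/\|f\|^2 .
$$

This is the diagonal of the kernel of the orthogonal projector $\Pi$ onto $\mathcal F$. Such kernels also describe antenna superdirectivity [11]. Equation (3) gives $W\le2|\hat j(t_0)|\le2\sqrt{4\pi VW\mathcal D}$. Equation (4) gives equality when $f$ is the maximizer and $E=\omega-\mathrm{Re}\,g$. Thus

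$$
W_{\max}=16\pi V\,\mathcal D(t_0),\tag{9}
$$

and the task is to evaluate $\mathcal D$. It suffices to take $\omega>0$.

To describe $\mathcal F$, we continue (2) to complex $t$. The shift by $\tau=2K+2iK'$ changes the signs of both $e^{ip}$ and $e^{iq}$. Since $s+d$ is even, every $f\in\mathcal F$ is elliptic with periods $4K$ and $\tau$. In the strip $0\le\mathrm{Im}\,t\le2K'$, its poles have order at most $a$ at $iK'$ and $2K+iK'$, and at most $b$ at $\pm K+iK'$.

Conversely, every elliptic function with these periods and pole bounds lies in $\mathcal F$. The monomials $e^{i(ps+qd)}$ with $2\le|s|\le a$, $d\in\{0,1\}$, and those with $2\le|d|\le b$, $s\in\{0,1\}$, remove all poles of order above one. The remaining functions have at most four simple poles and form a four-dimensional space. It is spanned by $\cos p\cos q$, $\sin p\cos q$, $\cos p\sin q$ and $\sin p\sin q$, which are independent because their parities differ.

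As in the theory of Bernstein–Szegő polynomials [12], we cancel the poles by a factor of unit modulus on the real axis. The function $e^{i\,\mathrm{am}\,t}=\mathrm{cn}\,t+i\,\mathrm{sn}\,t$ is holomorphic in the strip, with simple zeros at $iK'$ and $2K+iK'$ only. Therefore $B=e^{i\Theta}$ has exactly the required zeros. The shift formulas for Jacobi functions give, for real $t$,

$$
B(t+\tau)=B^{-1}(t),\qquad B^2(t+iK')=(-1)^{a+b}\mu(t),\qquad
\mu=\Big(\frac{1-\cos p}{1+\cos p}\Big)^{a}\Big(\frac{1-\cos q}{1+\cos q}\Big)^{b}.\tag{10}
$$

Since $(1-c)/(1+c)\le e^{-2c}$ on $[0,1]$ and $\cos p\cos q=x$,

$$
0\le\mu\le e^{-2N}\le e^{-4\sqrt{abx}}<1 .\tag{11}
$$

In the Fourier basis $e^{i\pi lt/2K}$, $l\in\mathbb Z$, put $y=\pi lK'/K$ and introduce the multipliers

$$
J=(-1)^l,\qquad c_\pm=\frac{e^{\pm y/2}}{\sqrt{2\cosh y}},\qquad S=2c_+c_-=\frac1{\cosh y}.
$$

The shifts by $iK'$ and $\tau$ act as $e^{-y/2}$ and $Je^{-y}$. For $f\in\mathcal F$, the product $Bf$ is holomorphic in the strip and its shift by $\tau$ is $B^{-1}f$. This is the equation

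$$
Gf=0,\qquad G=c_+B^{-1}-Jc_-B .\tag{12}
$$

Conversely, for $f\in L^2$, Eq. (12) says that $Bf$ extends holomorphically into the strip with this $L^2$ boundary value. The two boundary values of $f$ then match. By Morera's theorem $f$ extends to an elliptic function with the allowed poles. Hence $\mathcal F=\ker G$.

The key point is that $GG^\dagger$ is explicit. We have

$$
c_-B^2c_+=\tfrac12S^{1/2}e^{-y/2}B^2e^{y/2}S^{1/2},
$$

and $e^{-y/2}B^2e^{y/2}$ is multiplication by $B^2(t+iK')$. The operator $J$, a shift by $2K$, commutes with $\mu$. Therefore

$$
GG^\dagger=1-S^{1/2}MS^{1/2},\qquad M=(-1)^{a+b}J\mu .
$$

This is invertible by (11), and $\Pi=1-G^\dagger(GG^\dagger)^{-1}G$ becomes

$$
\Pi=(1-G^\dagger G)-G^\dagger S^{1/2}XS^{1/2}G,\qquad X=M(1-SM)^{-1}.\tag{13}
$$

The first term is

$$
1-G^\dagger G=\tfrac12\big(B^{-1}\tanh y\;B-B\tanh y\;B^{-1}\big)+\tfrac12\big(BJSB+B^{-1}JSB^{-1}\big).\tag{14}
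$$

To evaluate it we use the Fourier series of dn and cn,

$$
\frac1{4K}\sum_{l\ \rm even}\frac{e^{i\pi lt/2K}}{\cosh(y/2)}=\frac{\mathrm{dn}\,t}{2\pi},\qquad
\frac1{4K}\sum_{l\ \rm odd}\frac{e^{i\pi lt/2K}}{\cosh(y/2)}=\frac{\kappa\,\mathrm{cn}\,t}{2\pi}.\tag{15}
$$

At $t=0$ and $t=K$ the first series gives

$$
\frac1{4K}\sum_lS=\frac1{2\pi},\qquad \frac1{4K}\sum_lJS=\frac x{2\pi}.\tag{16}
$$

Near the diagonal, the kernel of $\tanh y$ is $i/[\pi(t-t')]$ plus a bounded function. The first part of (14) thus has a continuous kernel with diagonal $\Theta'/\pi$. By (16), the second part has diagonal $(x/2\pi)\cos2\Theta$. We arrive at the exact formula

$$
\pi\mathcal D(t_0)=N+\frac x2\cos2\Theta-\pi\langle\chi,X\chi\rangle ,\tag{17}
$$

where $\Theta=\Theta(t_0)$ and $\chi$ is the column of the kernel of $S^{1/2}G$ at $t_0$:

$$
\chi(t)=\frac1{4K}\sum_l\chi_l\,e^{i\pi l(t-t_0)/2K},\qquad
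\chi_l=\frac{e^{y/2-i\Theta}-Je^{-y/2+i\Theta}}{\sqrt2\cosh y}.
$$

Here $|\chi_l|^2=S(1-JS\cos2\Theta)\le2S$, so $\pi\|\chi\|^2\le1$. Also $\|X\|\le(e^{4\sqrt{abx}}-1)^{-1}$ by (11). This proves (i).

For (ii), split $\chi=\chi^++\chi^-$ according to the sign of $(-1)^{a+b}J$. In the two sectors

$$
X=\pm\mu^{1/2}\big(1\mp\mu^{1/2}S\mu^{1/2}\big)^{-1}\mu^{1/2}.
$$

So $X\ge0$ in the first sector and $-1\le X\le0$ in the second. It follows that

$$
\pi\mathcal D-N\le\tfrac x2\cos2\Theta+\pi\|\chi^-\|^2 .
$$

If $\cos2\Theta\le0$, the right side is at most $1$. If $\cos2\Theta>0$, Eq. (16) bounds $\pi\|\chi^-\|^2$ by $(1+x)/4$ for even $l$ and by $(1-x)/2$ for odd $l$. The right side is again at most $1$, which is the upper bound in (7).

The lower bound requires an estimate of $Q=\langle\chi^+,X\chi^+\rangle$ that survives as $x\to0$, when $\|X\|$ can diverge. Put $w=X\chi^+$, so that $w=\mu(\chi^++Sw)$. Since $\mu^{-1}-1\ge2N(t)$,

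$$
Q=\int\frac{|w|^2}{\mu}\,dt-\langle w,Sw\rangle\ \ge\ \int2N(t)|w|^2dt+\langle w,(1-S)w\rangle .
$$

For any decomposition $\chi^+=\chi'+\chi''$, the Cauchy–Schwarz inequality applied to $Q=\langle\chi^+,w\rangle$ now yields

$$
Q\le\int\frac{|\chi'|^2}{2N(t)}\,dt+\frac1{4K}\sum_{l}\frac{|\chi''_l|^2}{1-S},\tag{18}
$$

provided $\chi''_0=0$; the term $l=0$ is then omitted.

Up to a common phase, the coefficients of $\chi^+$ have the form

$$
\frac{\sqrt2\,[\lambda\cosh(y/2)+i\lambda'\sinh(y/2)]}{\cosh y},
$$

with real $\lambda,\lambda'$ and $\lambda^2+\lambda'^2=1$. In this sector choose

$$
\chi'_l=\frac{\sqrt2\,\lambda}{\cosh(y/2)},\qquad
\chi''_l=\frac{\sqrt2\sinh(y/2)}{\cosh y}\,\big[i\lambda'-\lambda\tanh(y/2)\big].
$$

Then $|\chi''_l|^2\le S(1-S)$, so the second term in (18) is at most $1/2\pi$.

For the first term, Eq. (15) and $|\kappa\,\mathrm{cn}|\le\mathrm{dn}$ give $|\chi'(t_0+v)|^2\le\mathrm{dn}^2v/2\pi^2$. The addition formula

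$$
\mathrm{dn}\,t\,\mathrm{dn}\,v=\mathrm{dn}(t+v)+\kappa^2\,\mathrm{sn}\,t\,\mathrm{sn}\,v\,\mathrm{cn}(t+v)\le2\,\mathrm{dn}(t+v)
$$

gives $2N(t_0+v)\ge N(t_0)\,\mathrm{dn}\,v$. As $\int_0^{4K}\mathrm{dn}\,v\,dv=2\pi$, the first term is at most $1/[\pi N(t_0)]$.

Equation (17) therefore yields $\pi\mathcal D\ge N-1-1/N$. This implies the lower bound in (7) for $N\ge1$, and that bound is trivial for $N<1$. Statement (ii) is proved.

We turn to (iii), where only the middle inequality is new; the others follow from (7). Call a site *balanced* if

$$
\sum_{\mathbf r'\sim\mathbf r}\mathrm{Im}(\bar A_{\mathbf r}A_{\mathbf r'})=0 .\tag{19}
$$

Any field balanced at every site is a stationary solution of some array (1). Indeed, let $j=(\omega-V\Delta)A$. Where $j_{\mathbf r}=0$ we keep a single-mode guide. Elsewhere we take

$$
E_{\mathbf r}=\omega-\epsilon^2A_{\mathbf r}/j_{\mathbf r},\qquad \psi_{\mathbf r}=j_{\mathbf r}/\epsilon ,
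$$

and (19) makes $E_{\mathbf r}$ real. It is therefore enough to balance the optimal field by changing it inside the defect. A finitely supported change of $A$ leaves $\hat j$ on the curve, and hence $W$, unaltered.

Choose even $a'\in\{a-2,a-1\}$ and even $b'\in\{b-1,b\}$, so that $a',b'\ge4$. The region $\Omega'=\{|s-1|\le a',\ |d|\le b'\}$ lies between $\Omega_{a-3,b-1}$ and $\Omega_{a,b}$. Divide it into rings numbered by

$$
\ell=\min(a'-|s-1|,\ b'-|d|).
$$

The two entries have opposite parity, so no ring has a corner site. The four sides of ring $\ell$ contain $a'-\ell$ or $b'-\ell$ sites each. Every site of ring $\ell+1$ touches exactly two sites of ring $\ell$, and these are consecutive on one side. The *core* $\ell\ge3$ is connected.

Group the sites on each side of ring 0 into consecutive pairs. Call the common neighbor of a pair in ring 1 a *hub*. Every site of rings 0 and 2 touches exactly one hub. Every hub touches ring 2, and every site of ring 2 touches the core.

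Start from the field of the optimal mode for $\Omega_{a-3,b-1}$, with phase shift $\delta$ as in (4), and assume first that $\sin p\sin q\ne0$. For each pair in ring 0, $\mathrm{Im}(\bar A_{\mathbf r}A_{\mathbf r'})$ is a trigonometric polynomial in $\delta$. At $\delta=0$ it equals $\pm\sin2p$ or $\pm\sin2q$, which is nonzero. We can therefore take $\delta$ arbitrarily close to $\pi/2$ with the two values in each pair linearly independent over the reals.

Keep this field on ring 0 and outside $\Omega'$. Set $A=0$ at the sites of ring 1 that are not hubs; a site with $A=0$ is automatically balanced. Balancing a pair in ring 0 imposes two independent real linear conditions on its hub, and these fix the hub's value.

For each hub $h$ with $A_h\ne0$, select one neighbor $o$ in ring 2 as its *port*. Set $A=0$ on the rest of ring 2. Rotate the overall phase so that none of these $A_h$ is real. For real $\zeta\ne0$ and real unknowns $\rho_o,\eta_o,\eta_{\mathbf r}$, put

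$$
A_o=\rho_o+i\zeta\eta_o\ \ \text{at ports},\qquad A_{\mathbf r}=\zeta^{-1}+i\zeta\eta_{\mathbf r}\ \ \text{in the core}.
$$

The conditions (19) at hubs, ports and core sites are polynomial in $\zeta$. At $\zeta=0$ they reduce, respectively, to

$$
-\rho_o\,\mathrm{Im}A_h=I_h,\qquad -\nu_o\eta_o=-\rho_o\,\mathrm{Im}A_h,\qquad
\sum_{{\rm core}\ \mathbf r'\sim\mathbf r}(\eta_{\mathbf r'}-\eta_{\mathbf r})+\sum_{o\sim\mathbf r}\eta_o=0 .\tag{20}
$$

Here $I_h$ is a real number fixed by rings 0 and 1, and $\nu_o\ge1$ is the number of core neighbors of the port.

Fix $\eta=0$ at one core site and omit its equation. The linear system (20) is then block triangular. It is invertible because its last block is a Dirichlet Laplacian on a connected graph. The implicit function theorem gives a solution for small $\zeta\neq0$. The omitted site is also balanced: the sum of all imbalances equals the net flux through the boundary of $\Omega'$, which is unchanged and vanishes by (3). This proves (8) when $\sin p\sin q\ne0$.

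The finitely many remaining directions follow by continuity along the curve. For the difference of two plane waves, (3) gives

$$
W\le16\pi V\|\Pi(\cdot,t)-\Pi(\cdot,t')\|^2
$$

for every defect. Since $\sqrt W$ is a seminorm of the incident field, it is continuous in $t$ uniformly over defects. This completes the proof of (iii).

Finally, we consider the diagonal wavepackets of Ref. [2]. Let the freely propagating packet at $z=0$ be

$$
\phi_{n,m}=e^{-\alpha(n^2+m^2)+ik(n+m)},
$$

with $k$ in a compact subset of $(0,\pi)$. Its diagonal row carries the power $P^d=\sqrt{\pi/4\alpha}$, up to an exponentially small term. Let $P^{\rm sc}$ be the power, as $z\to\infty$, of the difference between the actual and the free field. It bounds the power in any region avoided by the free packet, such as the scattered region used in Ref. [2].

The stationary representation of the scattering operator for finite-rank perturbations [13] gives

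$$
P^{\rm sc}=2\pi\int W[\Phi^\omega]\,d\omega,\qquad
\Phi^\omega_{\mathbf r}=\frac1{8\pi^2V}\int\hat\phi\,e^{i(ps+qd)}dt .\tag{21}
$$

By Poisson summation, $\hat\phi$ is the periodization of the positive function $(\pi/\alpha)e^{-[(p-k)^2+q^2]/2\alpha}$. By unitarity, its part outside a small fixed neighborhood of $(k,0)$ has an exponentially small effect for every defect.

Inside that neighborhood, $|dt|=|dq|/(\sin p\cos q)$. Put

$$
\omega=4V(\cos k+\sqrt\alpha\,\nu\sin k),\qquad q=\sqrt\alpha\,\nu' .
$$

The exponent becomes $-(\nu^2+\nu'^2)/2+O(\sqrt\alpha(|\nu|+|\nu'|)^3)$. Integration over $\nu'$ gives

$$
2\pi|\Phi^\omega_{\mathbf 0}|^2d\omega=\frac{P^d}{2V\sqrt\pi\sin k}\Big[e^{-\nu^2}+O\big(\sqrt\alpha\,e^{-\nu^2/4}\big)\Big]d\nu .\tag{22}
$$

For one bi-modal guide, $W[\Phi^\omega]$ is (5) multiplied by $|\Phi^\omega_{\mathbf 0}|^2$. Since (5) is at most $8V$,

$$
\frac{P^{\rm sc}}{P^d}=\frac{2\sqrt\pi}{\sin k}\int e^{-\nu^2}\,\frac{\sin^2\delta}{K}\,d\nu+O(\sqrt\alpha),\tag{23}
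$$

where the integrand is zero outside the band. The error is uniform in $E$ and $\epsilon$, so (23) also covers resonances much narrower than the spectrum of the packet.

At $k=\pi/2$ we have $x=\sqrt\alpha|\nu|$. Also $K\ge\max\{\pi/2,\ln(4/x)\}$ and $K=\ln(4/x)+o(1)$ as $x\to0$. For fixed $E$ and $\epsilon$, Eq. (5) gives $\sin^2\delta\to1$. Dominated convergence on $|\nu|\le\alpha^{-1/4}$, with a negligible Gaussian tail, yields

$$
\frac{P^{\rm sc}}{P^d}\sim\frac{4\pi}{\ln(1/\alpha)},\qquad \alpha\to0 .\tag{24}
$$

As $\sin^2\delta\le1$, no tuning improves this leading term. The 1D estimate of Ref. [2] tends instead to a positive constant.

For a general defect, the triangle inequality for $\sqrt W$ and (7) give

$$
\sqrt{W[\Phi^\omega]}\le\frac1{8\pi^2V}\int\hat\phi\,\sqrt{16V(N+1)}\,dt .
$$

Because $N$ is Lipschitz in $(p,q)$, the expansion leading to (22) now gives

$$
\frac{P^{\rm sc}}{P^d}\le\frac{8\,(a|\cos k|+b+1)}{\sin k}+O(\sqrt\alpha),\tag{25}
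$$

uniformly over all defects in a fixed $\Omega_{a,b}$. For $k\ne\pi/2$ and the optimal mode, (4) is continuous near the carrier wave vector. The same expansion then gives $P^{\rm sc}/P^d\to W_{\max}/(2V\sin k)$. By (7), the bound (25) is thus sharp up to $24/\sin k$.

These results have a simple geometrical reading. To leading order in its size, $\Omega_{a,b}$ intercepts the flux

$$
4V\big(a|\cos p\,\sin q|+b|\cos q\,\sin p|\big).
$$

The optimum $16VN$ is four times this flux with both sines replaced by one. For diagonal incidence away from the band center, the optimum therefore grows linearly with the length $a$ of the defect along the beam, although the shadow does not widen. At the band center the length drops out of (25), and only the width $b$ matters. The optimization is at one propagation constant within the coupled-mode model. We do not bound the bandwidth of the optimal defects, nor the size and precision of the detunings required in (iii).

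In summary, we have found the maximal power scattered by a defect of given size in a square waveguide array. It equals $16V(a|\cos p|+b|\cos q|)$ up to an explicit bounded term, and this law is reached with locally coupled bi-modal waveguides alone. For a single bi-modal waveguide, Eq. (23) gives the scattered power of a Gaussian beam with a uniform error bound and shows its logarithmic suppression at the band center.
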